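\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage[hmargin=3.3cm,vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\drawshape}[5]{%
\begin{tikzpicture}[scale=0.45]
\draw[gray!50] (-2,-2) grid (2,2);
\draw[thick] (-2,0)--(#2,#3)--(#4,#5)--cycle;
\fill (-2,0) circle (5pt);
\fill (#2,#3) circle (5pt);
\fill (#4,#5) circle (5pt);
\draw[fill=white] (0,0) circle (5pt);
\node at (0,-2.9) {\small Shape #1};
\end{tikzpicture}}

\begin{document}

\title{A short proof of the lower bound $6/35$ for $2$-identifying codes in the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $C$ of vertices of a graph is an $r$-identifying code if the balls of radius $r$ meet $C$ in nonempty and pairwise different sets. The smallest density of a $2$-identifying code in the square grid is known to lie between $6/35$ and $5/29$. The lower bound is due to Junnila (2013), whose proof combines ten discharging rules, a long case analysis and an exhaustive computer search. In this paper, we give a short proof of this bound that needs no computer. The identifying sets of size two are the edges of a plane graph, so Euler's formula at once gives the bound $1/6$. We reach $6/35$ by counting the triangles of this graph.
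\end{abstract}

\section{Introduction}

Consider a connected graph $G$ with vertex set $V$ and shortest-path distance $d$, and fix a positive integer $r$. For $u\in V$, write $B_r(u)=\{v\in V \mid d(u,v)\le r\}$. A \emph{code} is a nonempty set $C\subseteq V$, and its members are \emph{codewords}. The set
\[
I_r(u)=B_r(u)\cap C
\]
is the \emph{identifying set} of $u$, and each of its codewords is said to \emph{cover} $u$. Karpovsky, Chakrabarty and Levitin \cite{kcl} introduced the following notion.

\begin{definition}
A code $C$ is \emph{$r$-identifying} if the sets $I_r(u)$, $u\in V$, are nonempty and pairwise different.
\end{definition}

In such a code, the symmetric difference $B_r(u)\,\triangle\,B_r(v)$ contains a codeword whenever $u\ne v$.

Our graph is the \emph{square grid} $G_S$, which has vertex set $\Z^2$ and distance $d((x,y),(x',y'))=|x-x'|+|y-y'|$. With $Q_n=\{-n,\dots,n\}^2$, the \emph{density} of a code $C$ in $G_S$ is
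\[
D(C)=\limsup_{n\to\infty}\frac{|C\cap Q_n|}{|Q_n|}.
\]

For $r=1$, the least density of an $r$-identifying code in $G_S$ is $7/20$; the construction is by Cohen \emph{et al.} \cite{cohen} and the lower bound by Ben-Haim and Litsyn \cite{bhl}. For larger $r$, Charon \emph{et al.} \cite{chhl} obtained the lower bound $3/(8r+4)$, and Honkala and Lobstein \cite{hl} gave constructions whose density is of order $1/r$.

We deal with $r=2$, where the best known code has density $5/29\approx0.1724$ \cite{hl}. The general lower bound $3/20$ was raised to $6/37\approx0.1622$ by Martin and Stanton \cite{ms}, and then to $6/35\approx0.1714$ by Junnila \cite{j}. Junnila's argument averages the shares of the codewords by means of ten shifting rules. The codewords that receive share are treated by a long case analysis, and the others by a computer search through $244\cdot2^{16}$ configurations. In this paper, we prove the same bound $D(C)\ge 6/35$ by a short argument that can be checked by hand. The only outside facts used are Euler's formula and its standard consequences.

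The proof starts from the graph whose edges are the identifying sets of size two. This graph and the double count that relates it to the density are taken from Martin and Stanton \cite{ms}, who refined a count in \cite{kcl} and showed that the average degree is at most $7$. We use the fact that the graph is planar. This is an instance of the planarity of Delaunay graphs of convex shapes (see Bose \emph{et al.} \cite{bccs} and Sarioz \cite{sarioz}), and we include the few lines needed for our case. Euler's formula was applied to the related problem of locating-dominating sets in planar graphs by Rall and Slater \cite{rs}, but we have not seen it applied to the present problem. Section~\ref{SecPlanar} reduces the bound to an estimate for the number of triangles, and Section~\ref{SecProof} proves that estimate by a small discharging argument.

\section{Lower bounds using planarity}\label{SecPlanar}

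From now on, $C$ is a $2$-identifying code in $G_S$. We write $B$ and $I$ for $B_2$ and $I_2$, and $I(x,y)$ for $I((x,y))$. Each ball has $13$ vertices. The word \emph{vertex} always refers to a vertex of $G_S$.

It is sometimes convenient to use the \emph{diagonal coordinates} $s=x+y$ and $t=x-y$. In these coordinates, the vertices are the integer points with $s\equiv t\pmod 2$, and $B(u)$ consists of the vertices in the axis-parallel square with centre $u$ and side $4$. Pairs of numbers denote ordinary coordinates unless we say otherwise.

The \emph{pair graph} $H$ is the graph on $C$ in which two codewords $a$ and $b$ are joined if $I(u)=\{a,b\}$ for some vertex $u$. This vertex is unique, and we call it the \emph{witness} of the edge $ab$. A \emph{triangle} is a set of three codewords that are pairwise joined in $H$. We draw the edges of $H$ as straight segments.

\begin{lemma}\label{LemPlane}
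The drawing of $H$ is plane, and no codeword lies inside a triangle.
\end{lemma}

\begin{proof}
We use diagonal coordinates throughout this proof. Let $S(u)$ be the closed axis-parallel square with centre $u$ and side $5$. The vertices in $S(u)$ are those of $B(u)$, and they lie in its interior. The \emph{box} of an edge is the smallest closed axis-parallel rectangle containing it. If $u$ is the witness of $ab$, then the box of $ab$ lies in $S(u)$, so it contains no third codeword. In particular, no edge passes through a codeword, and edges with a common end meet only there.

Let $ab$ and $cd$ be edges with no common end, and let $u$ and $v$ be their witnesses. Then $a,b\in S(u)\setminus S(v)$ and $c,d\in S(v)\setminus S(u)$. If the two squares have disjoint interiors, then the edges are disjoint. Otherwise, after a translation and reflections, we have $S(u)=[0,5]^2$ and $S(v)=[p,p+5]\times[q,q+5]$ with $0\le p,q<5$. The line through $(p,5)$ and $(5,q)$ has $S(u)\setminus S(v)$ strictly below it and $S(v)\setminus S(u)$ strictly above it. Hence the edges are again disjoint.

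Finally, let $z$ be a point inside a triangle. Each of the four open half-planes to the north, south, east and west of $z$ contains a corner of the triangle, so some corner $a$ lies in two of them. We may assume that $a$ is strictly north-east of $z$. Choose a corner $b$ strictly west of $z$ and a corner $c$ strictly south of $z$. If $z$ is in neither the box of $ab$ nor the box of $ac$, then $b$ is north-west and $c$ is south-east of $z$, and so $z$ is in the box of $bc$. Thus $z$ is not a codeword.
\end{proof}

It follows that every triangle bounds a face of $H$, and that an edge has at most one triangle on each side.

For $n\ge2$, let $N=|C\cap Q_n|$. Let $M$ and $T$ be the numbers of edges and triangles in the subgraph of $H$ induced by $C\cap Q_n$, and put
\[
X=\sum_{u\in Q_{n-2}}\max\{|I(u)|-3,\,0\}.
\]

\begin{lemma}\label{LemCount}
We have
\[
3|Q_{n-2}|\le 15N+M-X \qquad\text{and}\qquad M\le 2N+\frac{T}{2}.
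\]
\end{lemma}

\begin{proof}
Let $n_i$ be the number of vertices $u\in Q_{n-2}$ with $|I(u)|=i$. Since no identifying set is empty,
\[
3|Q_{n-2}|=\sum_{u\in Q_{n-2}}|I(u)|+2n_1+n_2-X.
\]
The sets $I(u)$ in this sum are different subsets of $C\cap Q_n$. Hence $n_1\le N$ and $n_2\le M$, and the sum itself is at most $13N$. This gives the first inequality.

By Euler's formula, the induced subgraph has $f\ge M-N$ bounded faces. At most $T$ of them have three sides, and the others have at least four. Therefore $2M\ge4f-T\ge4M-4N-T$, which is the second inequality.
\end{proof}

\begin{example}
A plane graph satisfies $M\le3N$. The first inequality of the lemma thus gives $3|Q_{n-2}|\le18N$, and so $D(C)\ge1/6$. This is already better than $6/37$.
\end{example}

\section{The proof of the lower bound}\label{SecProof}

By Lemma~\ref{LemCount}, the bound $6/35$ will follow once we know that $T\le N+2X$ up to a boundary term. Call a triangle \emph{heavy} if it is contained in an identifying set of size at least four, and \emph{light} otherwise. The heavy triangles account for the term $2X$ (Lemma~\ref{LemHeavy}). For the light triangles, we give each codeword four flags and show the following.
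\begin{itemize}
\item Every light triangle claims four flags. (Lemma~\ref{LemShapes})
\item On average, a flag is claimed at most once. (Lemma~\ref{LemFlags})
\end{itemize}
The rules for claiming flags are given in Section~\ref{SecRules}. In Section~\ref{SecMain}, we state the three lemmas and deduce the theorem, and the lemmas are proved in Section~\ref{SecLemmas}.

\subsection{The rules for claiming flags}\label{SecRules}

Let $\Delta$ be a light triangle. If all three of its codewords cover a vertex $v$, then $I(v)=\Delta$. There is therefore at most one such vertex, and we call it the \emph{host} of $\Delta$. We shall see that the host always exists.

A \emph{flag} is a pair $(z,e)$, where $z\in C$ and $e$ is one of the four unit vectors $\rightarrow$, $\uparrow$, $\leftarrow$, $\downarrow$. Its \emph{tip} is the vertex $z+2e$. To state the rules, translate and rotate the grid so that $z=(0,0)$ and $e=(1,0)$. The tip is then $(2,0)$. A light triangle $\Delta$ containing $z$ \emph{claims} the flag if one of the following holds, where $\sigma\in\{1,-1\}$.
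\begin{itemize}
\item Rule 1: The tip is the host of $\Delta$.
\item Rule 2: The tip is the witness of an edge $zw$ of $\Delta$, where $w\in\{(3,-1),(3,0),(3,1)\}$.
\item Rule 3: $\Delta$ contains $(1,0)$ or $(2,0)$, and its third codeword lies above the $x$-axis.
\item Rule 4: $\Delta=\{z,(2,\sigma),w\}$, where $w\in\{(-1,2\sigma),(0,3\sigma)\}$. Here the host is $(0,\sigma)$.
\item Rule 5: $\Delta=\{z,(2,\sigma),(1,-2\sigma)\}$. Here the host is $(1,0)$.
\end{itemize}

\begin{example}
Suppose that $\{(0,0),(2,1),(-1,2)\}$ and $\{(0,0),(2,1),(1,-2)\}$ are both light triangles. Then they both claim the flag $((0,0),\rightarrow)$, by Rules~4 and~5 respectively. We shall see that in this situation $(4,0)$ must be a codeword and that no triangle claims the flag $((4,0),\leftarrow)$. This unclaimed flag makes up for the double claim.
\end{example}

\subsection{The main theorem}\label{SecMain}

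\begin{lemma}\label{LemHeavy}
A set of $k\ge4$ codewords contains at most $2(k-3)$ triangles.
\end{lemma}

\begin{lemma}\label{LemShapes}
Every light triangle has a host. Up to a symmetry of the grid, the host is $(0,0)$ and the triangle is $\{a,b,c\}$, where $a=(-2,0)$ and $b,c$ are as in Table~\ref{TabShapes}. In this position,
\begin{equation}\label{EqWitness}
I(-1,1)=\{a,b\}.
\end{equation}
Moreover, every light triangle claims at least four flags.
\end{lemma}

\begin{table}[ht]
\centering
\drawshape{1}{1}{1}{1}{0}\quad
\drawshape{2}{1}{1}{1}{-1}\quad
\drawshape{3}{1}{1}{0}{-2}\quad
\drawshape{4}{1}{1}{0}{-1}\quad
\drawshape{5}{0}{2}{0}{-1}

\medskip
\begin{tabular}{c|cc|llll}
Shape & $b$ & $c$ & \multicolumn{4}{c}{Flags claimed}\\ \hline
1 & $(1,1)$ & $(1,0)$ & $(a,\rightarrow)_1$ & $(b,\leftarrow)_2$ & $(c,\leftarrow)_2$ & $(c,\uparrow)_3$\\
2 & $(1,1)$ & $(1,-1)$ & $(a,\rightarrow)_1$ & $(b,\leftarrow)_2$ & $(c,\leftarrow)_2$ & $(c,\uparrow)_3$\\
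3 & $(1,1)$ & $(0,-2)$ & $(a,\rightarrow)_1$ & $(b,\leftarrow)_2$ & $(b,\downarrow)_2$ & $(c,\uparrow)_1$\\
4 & $(1,1)$ & $(0,-1)$ & $(a,\rightarrow)_1$ & $(b,\leftarrow)_2$ & $(c,\leftarrow)_4$ & $(c,\uparrow)_5$\\
5 & $(0,2)$ & $(0,-1)$ & $(a,\rightarrow)_1$ & $(b,\downarrow)_1$ & $(c,\leftarrow)_4$ & $(c,\uparrow)_2$
\end{tabular}
\caption{The light triangles, with $a=(-2,0)$. The white dot is the host $(0,0)$. The subscript of a flag is the rule by which it is claimed.}
\label{TabShapes}
\end{table}

\begin{lemma}\label{LemFlags}
No flag is claimed by more than two light triangles. To each flag $(z,e)$ that is claimed twice, one can assign an unclaimed flag $(z',e')$ with $d(z,z')\le4$, and this assignment is injective.
\end{lemma}

\begin{thm}
Every $2$-identifying code $C$ in the square grid satisfies
\[
D(C)\ge\frac{6}{35}.
\]
\end{thm}

\begin{proof}
We estimate the number $T$ of triangles in $C\cap Q_n$. Each heavy one is contained in a set $I(u)$ with $|I(u)|\ge4$ and $u\in Q_{n+2}$. By Lemma~\ref{LemHeavy}, the vertices $u\in Q_{n-2}$ account for at most $2X$ of them. The remaining $O(n)$ vertices $u$ account for $O(n)$ triangles, since $|I(u)|\le13$.

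By Lemma~\ref{LemShapes}, each light triangle in $C\cap Q_n$ claims at least four flags of codewords in $Q_n$. By Lemma~\ref{LemFlags}, the total number of claims on these flags is at most $4|C\cap Q_{n+4}|=4N+O(n)$. Hence there are at most $N+O(n)$ such triangles, and
\[
T\le N+2X+O(n).
\]
Lemma~\ref{LemCount} now gives
\[
3|Q_{n-2}|\le17N+\frac{T}{2}-X\le\frac{35}{2}N+O(n).
\]
The theorem follows on dividing by $|Q_n|=(2n+1)^2$ and letting $n\to\infty$.
\end{proof}

\subsection{The proofs of the lemmas}\label{SecLemmas}

\begin{proof}[Proof of Lemma~\ref{LemHeavy}]
The $k$ codewords induce a plane graph, which has at most $2k-4$ faces, with equality only for a triangulation. The outer triangle of a triangulation would have the other $k-3\ge1$ codewords inside it, contrary to Lemma~\ref{LemPlane}. So there are at most $2k-5$ faces, of which at most $2k-6$ are bounded. Each triangle is the boundary of a different bounded face.
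\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemShapes}]
Let $\Delta$ be a light triangle.

\emph{The host.} Any two codewords of $\Delta$ cover a common vertex, so each of the diagonal coordinates $s$ and $t$ varies by at most $4$ on $\Delta$. Hence the three squares of side $4$ centred at the codewords meet in a nonempty, possibly degenerate, rectangle with integer corners. If the rectangle has more than one point, then it contains two consecutive integer points, and one of them is a vertex. If it is a single point, then both $s$ and $t$ vary by exactly $4$. Two of the three codewords are extreme in $s$ and two are extreme in $t$, so one is extreme in both. The point is a corner of the square of this codeword, and is again a vertex. Thus $\Delta$ has a host, which we take to be the origin.

\emph{The shapes.} No other vertex is covered by all of $\Delta$. Applied to the vertices with $(s,t)=(\pm2,0)$ and $(0,\pm2)$, this shows that each of $s$ and $t$ takes both a positive and a negative value on $\Delta$. Applied to the four vertices with $(s,t)=(\pm1,\pm1)$, it shows that $s$ or $t$ takes both of the values $2$ and $-2$.

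By symmetry, let $\Delta=\{a,b,c\}$ with $s(a)=-2$ and $s(b)=2$. The values $t(a)$ and $t(b)$ are even, and they are not both zero because $t$ takes both signs. By symmetry again, we may assume that $t(a)=-2$, that is, $a=(-2,0)$ in ordinary coordinates.

The host is the only vertex within distance $2$ of both $(-2,0)$ and $(2,0)$, so an edge between these would have no witness. Thus $(2,0)\notin\Delta$, and for the same reason $\Delta$ does not contain both $(0,2)$ and $(0,-2)$. It follows that $b\in\{(1,1),(0,2)\}$. Then $t(b)\le0$, so $t(c)>0$ and
\[
c\in\{(1,0),\,(1,-1),\,(0,-2),\,(0,-1)\}.
\]
For $b=(1,1)$, these are Shapes~1--4. For $b=(0,2)$, the choice $c=(0,-1)$ is Shape~5, and the choices $c=(1,0)$ and $c=(1,-1)$ are mirror images of Shapes~5 and~3.

\emph{The witnesses.} Two codewords that differ by $(3,0)$ or $(3,1)$, up to symmetry, cover exactly two common vertices. If they belong to $\Delta$, then one of these vertices is the host, so the other is their witness. This proves \eqref{EqWitness} for Shapes~1--4, and it verifies all the claims by Rule~2 in the table. In Shape~5, the witness of $ab$ is $(-1,1)$ or $(-2,2)$. If it were $(-2,2)$, then the relations $B(-1,1)\subseteq B(0,0)\cup B(-2,2)$ and $c\notin B(-1,1)$ would give $I(-1,1)=\{a,b\}=I(-2,2)$. Hence it is $(-1,1)$.

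\emph{The flags.} The claims by Rules~1, 3, 4 and~5 are read directly from the coordinates. All the rules except Rule~3 are invariant under reflections. A mirror image of Shape~1 or~2 claims by Rule~3 the image of $(b,\downarrow)$ in place of the image of $(c,\uparrow)$, so it also claims four flags.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemFlags}]
Consider the flag $(z,\rightarrow)$ with $z=(0,0)$. We first record what Rules~4 and~5 imply when $\sigma=1$; the case $\sigma=-1$ is the mirror image. A triangle that claims the flag by Rule~4 has Shape~4 or~5, with $c=z$ and $a=(2,1)$. So \eqref{EqWitness} gives
\begin{equation}\label{EqFour}
I(0,1)=\{z,(2,1),w\},\qquad I(1,2)=\{(2,1),w\},
\end{equation}
where $w\in\{(-1,2),(0,3)\}$. A triangle that claims it by Rule~5 has Shape~4, with $c=z$ and $a=(1,-2)$. So
\begin{equation}\label{EqFive}
I(1,0)=\{z,(2,1),(1,-2)\},\qquad I(2,-1)=\{(2,1),(1,-2)\}.
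\end{equation}
The set $B(1,0)\,\triangle\,B(1,1)$ contains a codeword. Under Rule~4, its vertices $(-1,0)$, $(0,-1)$, $(-1,1)$, $(0,2)$, $(1,3)$ and $(2,2)$ are not codewords, by \eqref{EqFour}. Four vertices remain, and hence
\begin{equation}\label{EqForced}
\text{Rule 4 with $\sigma=1$ implies}\quad C\cap\{(1,-2),(2,-1),(3,0),(3,1)\}\ne\emptyset.
\end{equation}

\emph{Which claims can occur together.} Each rule, with $\sigma$ fixed, admits at most one triangle. Indeed, Rules~1, 4 and~5 specify the host. In Rule~2, the tip determines the edge $zw$, and the host is the other vertex covered by both $z$ and $w$. In Rule~3, Lemma~\ref{LemPlane} shows that $z$ is joined to at most one of $(1,0)$ and $(2,0)$, and that this edge has at most one triangle above it.

Rule~2 excludes all the other rules, because each of them puts in $I(2,0)$ a codeword other than $z$ with $x$-coordinate at most $2$, or makes $|I(2,0)|=3$. Rule~3 also excludes all the others, because
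\begin{equation}\label{EqEmpty}
\text{under Rules 1, 2, 4 and 5, neither $(1,0)$ nor $(2,0)$ is a codeword.}
\end{equation}
For Rule~1 this is seen from Table~\ref{TabShapes}, for Rule~2 from $I(2,0)=\{z,w\}$, and for Rule~5 from \eqref{EqFive}. For Rule~4 with $\sigma=1$, the witness of the edge from $z$ to $(2,1)$ is $(1,0)$, $(1,1)$ or $(2,0)$, and all three are within distance $2$ of both $(1,0)$ and $(2,0)$.

Suppose that Rule~1 applies together with Rule~4 or~5, say with $\sigma=1$. Then the light triangle $I(2,0)$ contains $z$ and $(2,1)$, so it has Shape~4 or~5 with $a=z$ and $c=(2,1)$. By \eqref{EqWitness},
\[
I(2,0)=\{z,(2,1),b\},\qquad I(1,-1)=\{z,b\},\qquad\text{where } b\in\{(3,-1),(2,-2)\}.
\]
Hence none of $(1,-2)$, $(2,-1)$, $(3,0)$ and $(3,1)$ is a codeword. This contradicts \eqref{EqForced} for Rule~4 and \eqref{EqFive} for Rule~5.

Finally, Rule~5 with $\sigma=1$ gives $(2,-1)\notin C$ by \eqref{EqFive}, so it excludes both rules with $\sigma=-1$; the same holds with the signs exchanged. Thus the flag is claimed at most twice, and a double claim arises in only two ways.

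(1) \emph{Rule~4 applies with both signs.} Then $z$ is joined to $(2,1)$ and to $(2,-1)$. We assign the flag $((2,-1),\uparrow)$. Its tip $(2,1)$ is a codeword, so by \eqref{EqEmpty} it could only be claimed by Rule~3. As $(2,0)\notin C$, the claiming triangle would lie to the left of an edge from $(2,-1)$ to $(2,1)$. By Lemma~\ref{LemPlane}, it would be $\{z,(2,1),(2,-1)\}$. But these three codewords cover both $(1,0)$ and $(2,0)$, so they do not form a light triangle. Hence the assigned flag is unclaimed.

(2) \emph{Rules~4 and~5 apply with the same sign}, say $\sigma=1$. The set $B(1,1)\,\triangle\,B(2,0)$ consists of the vertices
\[
(-1,1),\ (0,1),\ (0,2),\ (1,2),\ (1,3),\qquad (2,-1),\ (2,-2),\ (3,-1),\ (3,0),\qquad (4,0).
\]
The first five are not codewords by \eqref{EqFour}, and the next four are not codewords by \eqref{EqFive}. Hence $(4,0)\in C$, and we assign the flag $((4,0),\leftarrow)$.

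The tip $(2,0)$ of this flag is covered by $z$, $(2,1)$ and $(4,0)$. This excludes Rule~2, and it excludes Rule~1 because no shape has two codewords differing by $(4,0)$. Rule~3 would need one of $(3,0)$ and $(2,0)$ to be a codeword. Rule~4 or~5 would need either $(2,-1)\in C$ or, by \eqref{EqFive} and \eqref{EqForced} reflected in the line $x=2$, a codeword among
\[
(3,-2),\ (2,-1),\ (1,0),\ (1,1).
\]
All these vertices lie in $B(1,0)\cup B(2,-1)$, and by \eqref{EqFive} none of them is a codeword. Hence the assigned flag is unclaimed.

In both cases, the codeword of the assigned flag is within distance $4$ of $z$. The tip of the assigned flag is a codeword in Case~(1) and is not a codeword in Case~(2). Within each case, the assigned flag is in a fixed position relative to the original flag, and so it determines the original flag. The assignment is therefore injective.
\end{proof}

\end{document}
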